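# Strongly robust toric ideals: a proof of Sullivant's conjecture, and robust ideals that are not strongly robust

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every strongly robust toric ideal of codimension $r$ has at least $r$ mixed bouquets. This answers questions of Sullivant and of Petrović, Thoma and Vladoiu in all codimensions. In every codimension $r\ge3$ we construct a robust toric ideal that is not strongly robust, answering a question of Boocher et al. Finally, we show that the strongly robust complex is a simplex in codimension at most three, while in general it can contain any finite simplicial complex as an induced subcomplex.

## 1. Introduction

Let $A$ be an integer matrix with $n$ columns. Let $L=\ker_{\mathbb Z}A$ have rank $r\ge 1$, and assume $L\cap\mathbb N^n=\{0\}$. The toric ideal $I_A=(X^{u^+}-X^{u^-}:u\in L)$, over any field, is then positively graded of codimension $r$. It is *robust* if its universal Gröbner basis generates it minimally [BR]. It is *strongly robust* if its Graver basis does.

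The Gale vectors of $A$ are the $n$ coordinate functions on $L$. A non-free *bouquet* is a maximal family of nonzero proportional Gale vectors. It is *mixed* if two of its members point in opposite directions [PTV]. If all non-free bouquets are mixed, as for Lawrence ideals, then $I_A$ is strongly robust. Three questions ask how far robust ideals can be from this model.

1. (Petrović–Thoma–Vladoiu [PTV, Question 4.6].) Does every strongly robust toric ideal have a mixed bouquet?
2. (Sullivant [S]; called Sullivant's conjecture in [KTV3].) Does it have at least $r$ mixed bouquets?
3. (Boocher et al. [B+, Question 6.1].) Is every robust toric ideal strongly robust?

Kosta, Thoma and Vladoiu [KTV1] encoded strong robustness in a simplicial complex. Let $T$ be a *simple* matrix with $s$ columns, meaning that all its bouquets are singletons. For $\omega\subseteq[s]$, let $\Lambda(T)_\omega$ be the partial Lawrence lifting with kernel $\{(u,-u|_{[s]\setminus\omega}):u\in\ker_{\mathbb Z}T\}$. The *strongly robust complex* $\Delta_T$ consists of the sets $\omega$ for which the ideal of $\Lambda(T)_\omega$ is positively graded and strongly robust. Question 2 asks whether $\dim\Delta_T<\operatorname{rank}T$.

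**Previous results.** Questions 1 and 2 were answered positively in codimension at most two [S]. They were also answered positively when the bouquet ideal comes from a monomial curve [KTV2] or, more generally, from a configuration in general position [KTV3]. Question 3 was answered positively for graphs [B+], in codimension two [KTV1], and for certain weighted oriented graphs [NR].

We settle all three questions.

**Theorem A.** *If $I_A$ is strongly robust of codimension $r$, then the Gale vectors in its mixed bouquets span a space of dimension $r$. In particular, there are at least $r$ mixed bouquets, and $n\ge2r$. For every simple $T$, each face of $\Delta_T$ indexes linearly independent columns of $T$, so $\dim\Delta_T<\operatorname{rank}T$.*

The bound on $\dim\Delta_T$ is attained in every rank [KTV3, §2].

**Theorem B.** *For every $r\ge3$ there is a standard graded toric ideal of codimension $r$ that is robust but not strongly robust, and has exactly $\lfloor r/2\rfloor+2$ mixed bouquets. For $r=3(2^d-1)$ it can be chosen so that:*

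- *its universal Gröbner basis has at most $r^4$ elements, all of degree at most $4\log_2r$;*
- *its Graver basis contains $2^{r-1}$ binomials of degree $2r$.*

So the codimension two theorem of [KTV1] is optimal. Moreover, for every $r\ge5$, Theorem A fails for ideals that are merely robust.

**Theorem C.**

(a) *Suppose that $r\le3$, or that every Graver element is a circuit. Let $\pi$ be the projection onto the coordinates in mixed bouquets. Then $I_A$ is strongly robust if and only if $\pi$ is injective on $L$ and maps the Graver basis of $L$ onto that of the lattice $\pi(L)$. For simple $T$ satisfying either hypothesis, $\Delta_T$ is a simplex, possibly $\{\emptyset\}$.*

(b) *Every finite simplicial complex is an induced subcomplex of $\Delta_T$ for some simple, positively graded toric ideal $I_T$.*

The proof of Theorem A uses the *sail* of a cone, the union of the compact faces of the convex hull of its nonzero lattice points. In dimension two the lattice points of the sail form the Hilbert basis, a fact used in [S]. This fails in higher dimension. We instead glue the sails into one piecewise linear function, and show that it is concave across every non-mixed hyperplane.

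## 2. Conventions

Put $V=L\otimes\mathbb R$, and call the coordinate functions on $V$ the *forms*. Conversely, a lattice with a spanning list of forms defines a toric ideal whenever the lattice is exactly the set of real points where all the forms are integers.

Let $\mathcal H$ be the set of kernels of the nonzero forms. Its members correspond to the non-free bouquets. Let $\mathcal M\subseteq\mathcal H$ correspond to the mixed ones. An arrangement is *essential* if its hyperplanes intersect in $\{0\}$, which is the case for $\mathcal H$. Chambers are always closed.

A hyperplane *separates* two vectors if they lie strictly on opposite sides of it. Vectors are *conformal* if no member of $\mathcal H$ separates two of them. A lattice vector $v$ is a *conformal summand* of $u$ if $v$ and $u-v$ are conformal.

For $\mathcal A\subseteq\mathcal H$, let $\operatorname{Gr}(\mathcal A)$ be the set of nonzero $u\in L$ that are not a sum of two nonzero lattice vectors separated by no member of $\mathcal A$. Then $\operatorname{Gr}(\mathcal H)$ is the Graver basis, with both signs, and $\operatorname{Gr}(\mathcal A)\subseteq\operatorname{Gr}(\mathcal H)$. The circuits are the primitive lattice vectors on the rays of $\mathcal H$.

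A vector is *indispensable* if its binomial occurs, up to sign, in every binomial generating set. We use three standard facts, all recalled in [KTV1, §3].

- **(F1)** Every reduced Gröbner basis consists of Graver binomials [St, Chapter 4].
- **(F2)** A nonzero $u\in L$ is indispensable if and only if the only $v\in L$ with $v\le u^+$ are $0$ and $u$. Equivalently, $u$ has no proper *semiconformal* decomposition. This means a decomposition $u=v+w$ with $v,w\in L\setminus\{0\}$ and no index $i$ such that $v_i>0>w_i$ [HS, CTV].
- **(F3)** The ideal is strongly robust if and only if every Graver element is indispensable.

A mixed hyperplane never separates the two terms of a semiconformal decomposition. Hence

$$\operatorname{Gr}(\mathcal M)=\operatorname{Gr}(\mathcal H)\quad\Longrightarrow\quad I_A\text{ is strongly robust.}\tag{1}$$

## 3. Proof of Theorem A

Call $H\in\mathcal H$ *removable* if, whenever $v,w\in L$ are separated by $H$ and by no other member of $\mathcal H$, the vector $v+w$ is a conformal sum of two nonzero lattice vectors. This property depends only on $L$ and $\mathcal H$.

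**Lemma 3.1.** *If $I_A$ is strongly robust, every non-mixed hyperplane is removable.*

*Proof.* Let $v,w\in L$ be separated only by the non-mixed hyperplane $H$. The forms with kernel $H$ are positive multiples of each other, so we may assume that they are all negative on $v$. Then no index has $v_i>0>w_i$.

If $v+w=0$, this gives $-v\in L\cap\mathbb N^n$, which is impossible. So $v+w$ is nonzero and has a proper semiconformal decomposition. By (F2) and (F3), it is not a Graver element. ∎

For a pointed rational cone $C\subseteq V$ and $z\in C$, define

$$\varphi_C(z)=\max\Big\{\sum_j\lambda_j:\ z=\sum_j\lambda_jv_j,\ \lambda_j\ge0,\ v_j\in (C\cap L)\setminus\{0\}\Big\}.$$

Splitting a reducible $v_j$ cannot decrease the sum, so we may restrict to the Hilbert basis of $C$. The maximum is therefore that of a bounded linear program with rational constraint matrix.

It follows that $\varphi_C$ is continuous, piecewise linear, concave and positively homogeneous. It is positive away from $0$, and at least $1$ at nonzero lattice points. Its level set $\{\varphi_C=1\}$ is the sail of $C$.

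If $F$ is a face of $C$, then $\varphi_C|_F=\varphi_F$. So for an essential arrangement $\mathcal A\subseteq\mathcal H$, the functions of its chambers glue to a continuous function $\varphi_{\mathcal A}$ on $V$.

**Lemma 3.2.** *Let $H$ be removable, and let $D$ be a chamber of $\mathcal H\setminus\{H\}$ whose interior meets $H$. Then $D$ is pointed and $\varphi_{\mathcal H}|_D=\varphi_D$.*

*Proof.* Suppose $D$ contains a line. Then some nonzero $v\in L$ lies on every hyperplane of $\mathcal H$ other than $H$. The vectors $v$ and $-v$ are separated only by $H$, and their sum is $0$. This contradicts removability, so $D$ is pointed.

Write $H=\ker b$, where $b$ is one of the forms. The cones $D^\pm=D\cap\{\pm b\ge0\}$ are chambers of $\mathcal H$. Clearly $\varphi_{D^+}\le\varphi_D$ on $D^+$. By symmetry and continuity, it suffices to prove the reverse inequality at a rational point $z\in D^+$.

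Clear denominators in an optimal solution for $\varphi_D(z)$. For some positive integer $M$ we obtain

$$Mz=v_1+\dots+v_q,\qquad q=M\varphi_D(z),\qquad v_j\in(D\cap L)\setminus\{0\}.$$

Among all such expressions with $q$ terms, choose one that minimizes $\sum_j|b(v_j)|$.

Suppose $b(v_i)<0<b(v_j)$. Only $H$ separates $v_i$ and $v_j$, so $v_i+v_j=v'+v''$ is a conformal sum of nonzero lattice vectors. Both $v'$ and $v''$ lie in $D$, and

$$|b(v')|+|b(v'')|=|b(v_i+v_j)|<|b(v_i)|+|b(v_j)|.$$

This contradicts minimality. So the numbers $b(v_j)$ all have the same weak sign. Since $b(z)\ge0$, every $v_j$ lies in $D^+$. Hence $\varphi_{D^+}(z)\ge q/M=\varphi_D(z)$. ∎

**Proposition 3.3.** *Let $\mathcal A\subseteq\mathcal H$, and suppose that every member of $\mathcal H\setminus\mathcal A$ is removable. Then $\mathcal A$ is essential and $\varphi_{\mathcal A}=\varphi_{\mathcal H}$.*

*Proof.* Write $\varphi=\varphi_{\mathcal H}$. Let $E$ be a chamber of $\mathcal A$, with $E=V$ if $\mathcal A$ is empty.

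For generic $p,q$ in the interior of $E$, each point of the segment $[p,q]$ lies on at most one member of $\mathcal H$. Such a member is not in $\mathcal A$, so it is removable. By Lemma 3.2, $\varphi$ is concave near every point of the segment, and hence on the whole segment. By continuity, $\varphi$ is concave on $E$. Homogeneity now gives

$$\varphi(v+w)\ge\varphi(v)+\varphi(w)\qquad(v,w\in E).\tag{2}$$

If a nonzero $v$ lay on all members of $\mathcal A$, then $\pm v\in E$. Inequality (2) would give $0\ge\varphi(v)+\varphi(-v)>0$. So $\mathcal A$ is essential.

We have $\varphi\le\varphi_E$ on $E$ by definition. The reverse inequality follows from (2), since $\varphi\ge1$ at nonzero lattice points. ∎

**Proof of Theorem A.** By Lemma 3.1, Proposition 3.3 applies to $\mathcal A=\mathcal M$. Thus $\mathcal M$ is essential, which says that the Gale vectors of the mixed bouquets span $V^*$. Each mixed bouquet has at least two members, so $n\ge 2r$.

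Let $T$ be simple and $\omega\in\Delta_T$. A vector of $\ker T$ supported in $\omega$ lies on every mixed hyperplane of $\Lambda(T)_\omega$, so it is zero. Hence the columns indexed by $\omega$ are linearly independent. ∎

The identity $\varphi_{\mathcal M}=\varphi_{\mathcal H}$ gives further structure.

**Corollary 3.4.** *Let $I_A$ be strongly robust. Every circuit lies in $\operatorname{Gr}(\mathcal M)$, and every vertex of the convex hull of the circuits lies on a ray of $\mathcal M$. For a given lattice and a given $\mathcal M$, there are only finitely many possibilities for $\mathcal H$.*

*Proof.* A circuit $c$ has $\varphi_{\mathcal M}(c)=\varphi_{\mathcal H}(c)=1$, so $c\in\operatorname{Gr}(\mathcal M)$ by (2).

Write $c=\sum\lambda_j\rho_j$ with $\lambda_j\ge0$, where the $\rho_j$ are the primitive ray generators of a chamber of $\mathcal M$. Then $\sum\lambda_j\le1$, so $c$ lies in the convex hull of the circuits $\pm\rho_j$.

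Finally, each member of $\mathcal H$ is spanned by circuits, and $\operatorname{Gr}(\mathcal M)$ is finite. ∎

For $r=2$, the statement about vertices is Sullivant's theorem that the reduced Gale polygon is centrally symmetric.

## 4. Proof of Theorem B

### The construction

Take a tree with $k\ge1$ internal vertices, all of degree three. Its edge set $E$ has $2k+1$ elements, of which $k+2$ are pendant. On the lattice $\mathbb Z^E$, take the following forms:

- for each pendant edge $e$, the two forms $t_e$ and $-t_e$;
- for each internal vertex, with edges $e,f,g$, the four forms

$$-t_e+t_f+t_g,\qquad t_e-t_f+t_g,\qquad t_e+t_f-t_g,\qquad -t_e-t_f-t_g.\tag{3}$$

Write $Bt\in\mathbb Z^{6k+4}$ for the vector of values of the forms, and put $L=B\mathbb Z^E$.

If $t$ is real and $Bt$ is integral, then $t$ is integral on the pendant edges. Working inwards with (3), it is integral on all edges. So $L$ defines a toric ideal of codimension $2k+1$. The forms sum to zero, so the ideal is standard graded. The only proportional forms are the pendant pairs, so there are exactly $k+2$ mixed bouquets.

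The four forms (3) have rank three, sum to zero, and take values of equal parity. Changing an even number of the signs of $t_e,t_f,t_g$ permutes them. Changing an odd number permutes and negates them.

A *signed subtree* is a nonzero $t\in\{0,\pm1\}^E$ with connected support. It is a *signed path* if its support is a path. We identify $t$ with $Bt$.

**Lemma 4.1.** *The Graver elements are exactly the signed subtrees.*

*Proof.* We first work at one vertex. We claim that every $t\in\mathbb Z^3$ is a sum of vectors in $\{0,\pm1\}^3$ that are conformal for both the forms (3) and the three coordinates.

By symmetry, assume $t_1\ge t_2\ge t_3\ge0$. If $t_1\ge t_2+t_3$, use

$$t=(t_1-t_2-t_3)(1,0,0)+t_2(1,1,0)+t_3(1,0,1).$$

Otherwise the first three forms in (3) have positive values $b_1,b_2,b_3$. If these are odd, first subtract $(1,1,1)$, which lowers each by one. When they are even, use

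$$t=\tfrac{b_1}2(0,1,1)+\tfrac{b_2}2(1,0,1)+\tfrac{b_3}2(1,1,0).$$

This proves the claim.

Now let $t\in\mathbb Z^E$ have $t_e\neq0$. Put $s_e=\operatorname{sign}t_e$ and extend $s$ outwards along the tree. At each internal vertex reached through an edge where $s$ is nonzero, use the claim to choose a local summand that is nonzero on that edge. Set all remaining coordinates to zero. The result is a signed subtree that is a conformal summand of $t$. So every Graver element is a signed subtree.

Conversely, let $s$ be a conformal summand of a signed subtree $t$. At an internal vertex, the values of (3) on $t$ are, up to sign and order,

$$(0,0,0,0),\quad(1,1,-1,-1),\quad(0,0,2,-2),\quad\text{or}\quad(1,1,1,-3).$$

The values on $s$ lie between $0$ and these, have equal parity, and sum to zero. So on the three edges at this vertex, either $s=0$ or $s=t$. Since the support of $t$ is connected, $s=0$ or $s=t$ globally. ∎

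**Lemma 4.2.** *Every signed path $t$ is indispensable.*

*Proof.* Suppose $Bs\le(Bt)^+$, and let $e$ be an edge outside the path. If $e$ is pendant, then $\pm s_e\le0$. Otherwise $e$ has an internal endpoint that is not on the path. The four forms at that endpoint are nonpositive on $s$ and sum to zero, so they vanish. In both cases $s_e=0$.

Let $e,f$ be consecutive edges of the path. At their common vertex, $s$ and $t$ vanish on the third edge, so the forms (3) take the values $\pm s_e\pm s_f$ on $s$. Two of these forms vanish on $t$ and take opposite values on $s$, so they vanish on $s$ too. Thus $(s_e,s_f)$ is proportional to $(t_e,t_f)$.

It follows that $s=ct$ for an integer $c$. Since $Bt$ has entries of both signs, $c\in\{0,1\}$. Now apply (F2). ∎

**Lemma 4.3.** *A signed subtree $t$ that is not a path lies in no reduced Gröbner basis.*

*Proof.* Choose a vertex whose three edges are all in the support of $t$. Replacing $t$ by $-t$ if necessary, assume that the product of the three signs there is $+1$. Splitting $t$ into its three branches at this vertex gives $u=Bt=u_1+u_2+u_3$.

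In a suitable order, the four coordinates at this vertex are

$$u:(1,1,1,-3),\quad u_1:(-1,1,1,-1),\quad u_2:(1,-1,1,-1),\quad u_3:(1,1,-1,-1).$$

In every other coordinate, one $u_j$ agrees with $u$ and the other two vanish. So for each $j$:

- $X^{u_j^+}$ properly divides $X^{u^+}$;
- $X^{(u-u_j)^-}$ properly divides $X^{u^-}$.

Fix a term order and extend it to a group order on $\mathbb Z^{6k+4}$. If $u\succ0$, then some $u_j\succ0$, so $X^{u_j^+}$ is in the initial ideal. If $u\prec0$, then some $u-u_j\prec0$, because $\sum_j(u-u_j)=2u$. In that case $X^{(u-u_j)^-}$ is in the initial ideal.

Either way, the leading term of $X^{u^+}-X^{u^-}$ is not a minimal generator of the initial ideal. ∎

**Proof of Theorem B.** By (F1) and the three lemmas, every reduced Gröbner basis consists exactly of the signed paths, up to sign. These are indispensable, so the ideal is robust. Its Graver basis is strictly larger, so it is not strongly robust.

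This covers odd $r=2k+1$. For $r=2k+2$, add a generator $x-y$ in two new variables. This adds one mixed bouquet, and one element to each of the bases.

For the quantitative statement, take the tree whose leaves are all at distance $d$ from a central vertex. Then $r=3(2^d-1)\ge2^d$. A path is determined by its end edges and has at most $2d$ edges. So there are at most $r^2\,2^{2d}\le r^4$ signed paths.

A path meets at most $2d-1$ internal vertices, each contributing $2$ to the degree. It contains at most two pendant edges, each contributing $1$. Its degree is therefore at most $4d\le 4\log_2 r$. The signed subtrees of full support give $2^{r-1}$ binomials up to sign, each of degree $3k+(k+2)=2r$. ∎

**The smallest member of the family.** For $k=1$ the ideal has ten variables and codimension three. Its nine minimal generators are

$$x_iz_jz_l-y_iz_iz_4,\qquad x_ix_jz_l^2-y_iy_jz_4^2,\qquad x_iy_jz_j^2-x_jy_iz_i^2,$$

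where $\{i,j,l\}=\{1,2,3\}$. They form its universal Gröbner basis. The Graver basis has four more elements:

$$x_1x_2x_3z_1z_2z_3-y_1y_2y_3z_4^3,\qquad x_iy_jy_lz_jz_lz_4-y_ix_jx_lz_i^3.$$

## 5. Proof of Theorem C(a)

Under either hypothesis, every Graver element $g$ satisfies $\varphi_{\mathcal H}(g)<2$. For circuits the value is $1$. For $r\le3$ this is a case of the known height bound for Hilbert bases [EW, LTZ], and we include the argument.

Take a chamber containing $g$ and triangulate its sail using all the lattice points of the sail. Then $g=\sum_{i=1}^d\lambda_iv_i$ with $d\le3$ and all $\lambda_i>0$. Here the $v_i$ are the vertices of a simplex in the sail that contains no other lattice points.

If $g$ is one of the $v_i$, we are done. Otherwise all $\lambda_i<1$, because $g$ is a Graver element. Then $g'=\sum(1-\lambda_i)v_i$ is a nonzero lattice point of the cone over the simplex, and it is not one of the $v_i$. So $\varphi_{\mathcal H}(g')>1$, and $\varphi_{\mathcal H}(g)=d-\varphi_{\mathcal H}(g')<2$.

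Now let $\mathcal A$ be as in Proposition 3.3. By (2), a sum of two nonzero lattice vectors in one chamber of $\mathcal A$ has $\varphi_{\mathcal H}\ge2$. Therefore

$$\operatorname{Gr}(\mathcal A)=\operatorname{Gr}(\mathcal H).\tag{4}$$

Together with Lemma 3.1 and (1), this shows that $I_A$ is strongly robust if and only if $\mathcal M$ is essential and $\operatorname{Gr}(\mathcal M)=\operatorname{Gr}(\mathcal H)$. That is the stated criterion.

Let $T$ be simple, and let $\omega$ be the set of all vertices of $\Delta_T$. All the liftings of $T$ have the same lattice and arrangement. By Lemma 3.1, applied to each $\Lambda(T)_{\{i\}}$, the hyperplanes indexed by $\omega$ are removable. The remaining hyperplanes form an essential arrangement by Proposition 3.3, so $\Lambda(T)_\omega$ is positively graded. By (4) and (1), $\omega\in\Delta_T$. ∎

## 6. Proof of Theorem C(b)

A *gadget* is a lattice with a spanning list of forms and a homomorphism to $\mathbb Z$, called the *output*. Conformality in a gadget refers to its forms only.

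An element is *reduced* if it has no nonzero conformal summand of output $0$. An *$(\alpha,\beta)$-pair* consists of two conformal elements with outputs $\alpha$ and $\beta$. A pair is *reduced* if its sum is.

Fix $k\ge1$. Throughout this section, $j$ ranges over $[k]$.

### Two gadgets

**Lemma 6.1.** *There is a gadget $S$ such that, for every integer $N>2k$:*

- **(S1)** *A reduced $(\alpha,\beta)$-pair with $\alpha>0>\beta$ has $(\alpha,\beta)=(2j,-1)$ or $(1,-2j)$ for some $j$.*
- **(S2)** *Every element of output at least $N$ has a conformal summand of output $N$.*
- **(S3)** *For each $j$, there are a reduced $(2j,-1)$-pair and a reduced $(2j-N,-1)$-pair.*

*Proof.* Let $G=\mathbb Z^4$, with coordinates $(a;c_1,c_2,c_3)$. Give it the forms $a$, $c_\nu$, $2c_\nu-a$ for $\nu=1,2,3$, and the output $c_1+c_2+c_3-a$. Write $e_\nu$ for the unit vector of $c_\nu$.

The element $\eta=(1;1,1,1)$ has output $2$. It has no proper conformal decomposition, since one term would have $a=0$ and $0\le2c_\nu\le1$. On the other hand,

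$$2\eta=(2;1,1,1)+e_1+e_2+e_3$$

is a conformal sum of four elements of output $1$.

Every nonzero element of $G$ has a nonzero conformal summand that is $\pm\eta$ or has output in $\{0,\pm1\}$. To see this, assume $a\ge0$.

- If some $c_\nu<0$, take $-e_\nu$. If some $c_\nu>a$, take $e_\nu$.
- Otherwise $a\ge1$ and $0\le c_\nu\le a$. If $a=1$, take the element itself.
- If $a\ge2$, take $(2;c')$, where $c'_\nu=0$ if $2c_\nu-a\le-2$ and $c'_\nu=1$ otherwise. If this gives $c'=0$, take $(1;0,0,0)$ instead.

Let $S=G^k\oplus\mathbb Zq$. Its forms are those of the copies of $G$, together with the coefficient of $q$. Outputs are added, and $q$ has output $1$. Let $\eta_1,\dots,\eta_k$ be the copies of $\eta$.

Every element of $S$ is a conformal sum of nonzero *pieces*, each of which is some $\pm\eta_i$ or has output in $\{0,\pm1\}$. We can arrange that no $\pm\eta_i$ is repeated.

For (S2), take all pieces of output $2$, which total at most $2k$, and add the required number of pieces of output $1$.

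For (S1), decompose both members of the pair. No nonempty collection of the resulting pieces has total output $0$, and both signs occur. Up to negating and swapping the members, the outputs of the pieces are therefore $2$ and $-1$, and $-1$ occurs exactly once. The member of negative output must be that single piece. The other member is a sum of distinct $\eta_i$.

For (S3), use the pairs $(\eta_1+\dots+\eta_j,\,-q)$ and $((2j-N)q,\,-q)$. ∎

**Lemma 6.2.** *For each $J\subseteq[k]$ there is a gadget $P_J$ such that, for all sufficiently divisible positive integers $N$:*

- **(P1)** *An element has a conformal summand of output $N$ if its output is at least $2N-2k$, or if it is the sum of a $(2j,N-1)$-pair.*
- **(P2)** *A reduced $(2j-N,-1)$-pair exists if and only if $j\notin J$.*
- **(P3)** *For $j\in J$, there is a reduced $(2j,-1)$-pair whose sum has no conformal summand with output strictly between $0$ and $2j-1$.*

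*Proof.* Write $\mathbf 1[\cdot]$ for an indicator and $\{\cdot\}$ for the fractional part. We first choose $\theta\in\mathbb Q^\ell$ with the following properties:

- the denominators $d_i$ of the $\theta_i$ are distinct primes greater than $2k$;
- $\lambda:=\sum_i\theta_i>0$, and $\theta_1,\theta_2\in(-\frac1{2k},0)$;
- the function $F(b)=\sum_i\lfloor b\theta_i\rfloor$ satisfies, for all $j\in[k]$,

$$F(2j-1)=-\ell/2,\qquad F(2j)=-\ell/2-\mathbf 1[j\in J].\tag{5}$$

We build $\theta$ two entries at a time. For $1\le b,c\le2k$ and small $\varepsilon>0$, the entries $1/c\pm\varepsilon$ and $-1/c\pm\varepsilon$, with the same choice of sign, contribute $-1\pm\mathbf 1[c\mid b]$ to $F(b)$. The divisibility matrix is unitriangular, so such entries can produce (5).

Next add at least two copies of $(\frac1{3k},-\frac1{4k})$, and enough to make $\lambda>0$. This preserves (5). No $b\theta_i$ with $1\le b\le2k$ is an integer, so a small perturbation gives the required denominators. Finally, reorder the entries.

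Define

$$P_J=\mathbb Z\theta+\Big\{v\in\mathbb Z^\ell:\sum_i v_i=0\Big\},$$

with forms $d_ip_i$ and output $\lambda^{-1}\sum_i p_i$. Take $N$ divisible by every $d_i$, with $(N-2k)\lambda\ge\ell$. The following facts are immediate.

- An element $p$ of output $b$ has $\sum_i\lfloor p_i\rfloor=F(b)$, and $F(b+N)=F(b)+N\lambda$.
- The elements of output $N$ are the integer vectors with sum $N\lambda$.
- An element fails to be reduced exactly when it has both an entry $\ge1$ and an entry $\le-1$.

*Proof of (P1).* It suffices to show $\sum_i\lfloor p_i\rfloor^+\ge N\lambda$. If the output is $b\ge2N-2k$, this follows from $F(b)>b\lambda-\ell\ge N\lambda$.

If $p=v+w$ for a $(2j,N-1)$-pair, conformality gives

$$\sum_i\lfloor p_i\rfloor^-\ge\sum_i\lfloor v_i\rfloor^-\ge-F(2j).$$

Hence $\sum_i\lfloor p_i\rfloor^+\ge N\lambda+F(2j-1)-F(2j)\ge N\lambda$.

*Nonexistence in (P2).* Let $j\in J$, and let $p=v+w$ for a $(2j-N,-1)$-pair. Since $\sum_i p_i\le-\ell$, some entry of $p$ is at most $-1$.

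By (5), $\sum_i\lfloor p_i\rfloor-\sum_i\lfloor v_i\rfloor=1$. So $\lfloor p_i\rfloor>\lfloor v_i\rfloor$ for some $i$. Then $w_i>0$, hence $v_i\ge0$, hence $p_i\ge1$. Thus $p$ is not reduced.

*Existence in (P2) and (P3).* Put

$$w_i=\{(2j-1)\theta_i\}-\{2j\theta_i\},\qquad Q=\{i:w_i<0\},\qquad v_i=\{2j\theta_i\}-\mathbf 1[i\in Q].$$

The vectors $v$ and $w$ have the same signs, and $1,2\notin Q$. We have $w\equiv-\theta \pmod{\mathbb Z^\ell}$, and (5) gives $\sum_i w_i=-\lambda-\mathbf 1[j\in J]$.

Also $w_i=\{-\theta_i\}-\mathbf 1[i\in Q]$ and $\sum_i\{-\theta_i\}=\ell/2-\lambda$. Therefore $|Q|=\ell/2+\mathbf 1[j\in J]=-F(2j)$. So $v$ is an element of $P_J$ of output $2j$.

If $j\notin J$, choose $i\in Q$. Then $(v-N\lambda e_i,\,w)$ is a $(2j-N,-1)$-pair. All entries of its sum are less than $1$, so it is reduced.

If $j\in J$, then $(v,\,w+e_2)$ is a $(2j,-1)$-pair. All entries of its sum $p$ exceed $-1$, so it is reduced. A conformal summand of output $c$, with $0<c<2j-1$, would have first entry at least

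$$\{c\theta_1\}>\{(2j-1)\theta_1\}=p_1,$$

which is impossible. ∎

### The construction

Let $K$ be a simplicial complex on the ground set $[m]$, with minimal nonfaces $\sigma_1,\dots,\sigma_k$. These are nonempty. Enlarging the ground set if necessary, assume $k\ge1$. Put $J_i=\{j:i\in\sigma_j\}$, and choose one $N>2k$ that works for all the gadgets $P_{J_i}$.

Let $L$ be the lattice of tuples $(b_i,z_i,p_i)_{i\in[m]}$ such that:

- the integers $b_1,\dots,b_m$ are all congruent modulo $N$;
- $z_i\in S$ and $p_i\in P_{J_i}$ both have output $b_i$.

The *main* forms are $b_1,\dots,b_m$. The *auxiliary* forms are the $(b_i-b_l)/N$ for $i<l$, together with all the forms of the $2m$ gadgets. The auxiliary forms span the dual space.

**The data define a toric ideal.** We must check that a real point at which all forms are integers lies in $L$. Only the gadgets $P_J$ need comment. Suppose a real vector $p$ has integer output $b$ and all $d_\nu p_\nu\in\mathbb Z$. The numbers $p_\nu-b\theta_\nu\in d_\nu^{-1}\mathbb Z$ sum to zero. Since the $d_\nu$ are pairwise coprime, these numbers are integers, so $p\in P_J$.

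**The ideal is simple.** No form is zero. Within one gadget no two forms are proportional, and the same holds among the $b_i$ and their differences. Each gadget form is nonzero on some element of output $0$ supported in its gadget, and all forms outside that gadget vanish on such an element.

**The grading can be made positive.** Every form occurs in a linear dependency. Since the auxiliary forms span, there is a dependency of full support whose coefficients on the main forms are positive. Change the signs of auxiliary forms so that all its coefficients become positive.

Let $T$ be a matrix for the resulting ideal.

**Lemma 6.3.** *Let $u=v+w$ be a Graver element, where $v,w\in L$ are nonzero and are separated by no auxiliary hyperplane. After possibly swapping $v,w$ and negating both, there is a $j$ such that*

$$(b_l(v),b_l(w))=(2j,-1)\quad\text{for all }l\in\sigma_j.$$

*Proof.* Since $u$ is a Graver element, some $\ker b_i$ separates $v$ and $w$. Then $b_i(v)\ne0$, so $v$ is nonzero in both gadgets at $i$. By conformality in the gadgets, so is $u$.

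It follows that every gadget component of $u$ is reduced. Indeed, a nonzero summand of output $0$, extended by zero, would be a proper conformal summand of $u$.

By (S1), we may assume $(b_i(v),b_i(w))=(2j,-1)$. For each $l$ write

$$b_l(v)=2j+N\kappa_l,\qquad b_l(w)=-1+N\kappa_l',\qquad\mu_l=\kappa_l+\kappa'_l.$$

The hyperplane $b_l=b_i$ does not separate $v$ and $w$, so $\kappa_l\kappa'_l\ge0$. By (S1), the outputs $(2j+N,-1)$ and $(2j,-1-N)$ cannot occur. So for $\mu_l=1,0,-1$ the outputs at $l$ are, respectively,

$$(2j,N-1),\qquad(2j,-1),\qquad(2j-N,-1).$$

Suppose $\max_l\mu_l\ge1$. At each $l$ attaining the maximum, (S2) and (P1) give conformal summands of output $N$ in both gadget components of $u$. Take these summands at those indices, and zero elsewhere. The resulting nonzero element of $L$ is a conformal summand of $u$, also for the main forms and their differences. It differs from $u$ at $i$, which is a contradiction.

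If $\min_l\mu_l\le-2$, then $-b_l(u)\ge2N-2k$ at the indices attaining the minimum. The same argument, applied to $-u$, again gives a contradiction.

So every $\mu_l$ is $0$ or $-1$. For $l\in\sigma_j$ we have $j\in J_l$, and (P2) excludes $\mu_l=-1$. ∎

**Proof of Theorem C(b).** Let $\omega\subseteq[m]$. In $\Lambda(T)_\omega$, the non-mixed hyperplanes are the $\ker b_i$ with $i\in\omega$. We show that $\omega\notin\Delta_T$ exactly when $\omega$ contains some $\sigma_j$.

If $\omega\notin\Delta_T$, some Graver element has a proper semiconformal decomposition. No mixed hyperplane separates its terms. Lemma 6.3 then gives $\sigma_j\subseteq\omega$ for some $j$.

Conversely, suppose $\sigma_j\subseteq\omega$. Choose $v,w\in L$ with outputs

$$(b_l(v),b_l(w))=\begin{cases}(2j,-1),&l\in\sigma_j,\\(2j-N,-1),&l\notin\sigma_j,\end{cases}$$

using the reduced pairs from (S3), (P2) and (P3). The only hyperplanes separating $v$ and $w$ are the $\ker b_l$ with $l\in\sigma_j$. For these, $b_l(w)<0<b_l(v)$. So $u=w+v$ is a proper semiconformal decomposition for $\Lambda(T)_\omega$.

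It remains to show that $u$ is a Graver element. Let $u'$ be a conformal summand of $u$, and choose $i\in\sigma_j$. Then $0\le b_i(u')\le 2j-1$, so (P3) gives $b_i(u')\in\{0,2j-1\}$. Replacing $u'$ by $u-u'$ if necessary, assume $b_i(u')=0$.

Every $b_l(u')$ is then divisible by $N$, and $|b_l(u')|\le|b_l(u)|<N$. So all outputs of $u'$ vanish. All gadget components of $u$ are reduced, so $u'=0$.

Thus $u$ is a Graver element that is not indispensable, and $\omega\notin\Delta_T$. The subcomplex of $\Delta_T$ induced on $[m]$ is therefore $K$. ∎

**Remark.** The criterion of Theorem C(a) is not necessary in general. Take $K=\{\emptyset,\{1\},\{2\}\}$. Use the forms $b_1,-b_2$, together with both signs of every auxiliary form. By Lemma 6.3, no Graver element has a proper semiconformal decomposition, so the ideal is strongly robust. Yet the Graver element $u$ constructed above is not in $\operatorname{Gr}(\mathcal M)$. So the identity $\varphi_{\mathcal M}=\varphi_{\mathcal H}$ cannot in general be strengthened to an equality of Graver bases.

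We do not know whether every robust toric ideal has at least one mixed bouquet.
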